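\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Gauss map of harmonic surfaces]{Exceptional values of the Gauss map of harmonic surfaces of finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal number of exceptional values of the Gauss map of a non-flat complete harmonic immersion of finite total curvature in Euclidean three-space is three. This decides the alternative ``two or three'' left open by Alarc\'on and L\'opez. The extremal surfaces are explicit, and exist with three ends in every positive genus. For minimal surfaces, where the corresponding problem of Osserman remains open, we show that three exceptional values require at least four ends and total curvature at most $-24\pi$.
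\end{abstract}

\maketitle

\section*{Introduction}

The Gauss map of a non-flat complete minimal surface in $\R^3$ omits at most four values, by a theorem of Fujimoto \cite{Fu}. If the surface is algebraic, that is, of finite total curvature, Osserman \cite{Os} had shown that it omits at most three. The catenoid omits two, and whether three can occur is still unknown (see \cite{Ma}). An example would have positive genus and at least three ends \cite{Os}. Weitsman and Xavier \cite{WX} ruled out total curvature $-12\pi$, and Fang \cite{Fa} ruled out $-16\pi$.

Much of the theory survives when the coordinate functions are harmonic but the immersion is not required to be conformal. Alarc\'on and L\'opez \cite{AL} proved the Huber--Osserman theorem and the Jorge--Meeks formula for complete harmonic immersions of finite total curvature. They extended Osserman's bound to this class \cite[Corollary 4.7]{AL}, and left open whether the precise bound is two or three. Later work such as \cite{LL} gives upper bounds without the assumption of finite total curvature. The same alternative arises for the surfaces of finite geometric type of Barbosa, Fukuoka and Mercuri \cite{BFM}, for which topological arguments in favour of the value two were proposed in \cite{JM} and \cite{AJ}.

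In this paper we show that the answer for harmonic immersions is three. Our starting point is the method of Kawakami \cite{Ka} and Kawakami, Kobayashi and Miyaoka \cite{KKM}, which refines that of Osserman. One compares the degree of the Gauss map, computed from the poles of the Weierstrass data, with the Riemann--Hurwitz formula. When the resulting estimate is an equality the data are nearly determined, and only a period problem remains. In \cite{Ka} this is used for surfaces of constant mean curvature one in hyperbolic space. Here we choose extremal data for which the period obstruction is a single vector tangent to all the ends. For a harmonic immersion, such an obstruction can be removed without changing the ramification of the Gauss map.

Section 1 collects the facts on harmonic immersions that we need and records the ramification estimate. In Section 2 we construct, in every genus $\gamma\geq1$, a complete harmonic immersion of finite total curvature with three ends whose Gauss map omits three values (Theorem \ref{main}). Neither genus zero nor fewer ends is possible. We also show that any three points not on a great circle form the exceptional set of such a torus (Theorem \ref{triples}). In Section 3 we return to minimal surfaces. We do not solve Osserman's problem for them, but we prove that no minimal example has three ends, whatever its genus, and that total curvature $-20\pi$ is also impossible (Theorem \ref{minimal}). Thus, for three ends, the harmonic and the minimal problems have different answers.

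\section{Preliminaries}

Let $M$ be an open Riemann surface. An immersion $X\colon M\to\R^3$ is \emph{harmonic} if its components are harmonic functions, and \emph{non-flat} if its image does not lie in a plane. Then $\Phi=2\partial X$ is a holomorphic $\C^3$-valued $1$-form and $X=\Re\int\Phi$. The Gaussian curvature $K$ is non-positive by the maximum principle.

We extend the inner product $\langle\,,\rangle$ and the cross product complex bilinearly to $\C^3$. In a local coordinate $u+iv$ we have $\Phi=\varphi\,(du+i\,dv)$ with $\varphi=X_u-iX_v$. So $X$ is an immersion exactly where $\varphi\neq0$ and $[\varphi]\notin\PP^2(\R)$, and its Gauss map is
\begin{equation}\label{gauss}
N=\frac{\Im\varphi\times\Re\varphi}{|\Im\varphi\times\Re\varphi|}\,.
\end{equation}
The right-hand side depends only on $[\varphi]\in\PP^2(\C)\setminus\PP^2(\R)$. We write $D_N$ for the number of exceptional values of $N$, that is, of points of $\Si^2\setminus N(M)$. Following \cite{AL}, $X$ has \emph{finite total curvature} if its second fundamental form is square integrable.

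\begin{definition}
A harmonic map $X\colon M\to\R^3$ is \emph{admissible} if the following hold:
\begin{enumerate}
\item[(i)] $M=\Mb\setminus\{p_1,\dots,p_k\}$, where $\Mb$ is a compact Riemann surface;
\item[(ii)] $\Phi$ has no zeros on $M$ and has a pole at each $p_j$;
\item[(iii)] the holomorphic map $[\Phi]\colon\Mb\to\PP^2(\C)$ does not meet $\PP^2(\R)$.
\end{enumerate}
We denote the genus of $\Mb$ by $\gamma$, and the order of the pole of $\Phi$ at the \emph{end} $p_j$ by $n_j+1$.
\end{definition}

The residues of $\Phi$ are real, so (iii) implies $n_j\geq1$. By (iii) and compactness, the induced metric is bounded below by a positive multiple of $|\Phi|^2$. Hence an admissible map is a complete immersion. By \eqref{gauss}, its Gauss map extends real analytically to $\Mb$. Given (i) and (ii), condition (iii) says that $\sup|\langle\Phi,\Phi\rangle|/|\Phi|^2<1$. The admissible maps are therefore the immersions called algebraic and quasiconformal in \cite{AL}.

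\begin{theorem}[Alarc\'on--L\'opez {\cite[Theorem I]{AL}}]\label{AL}
A non-flat complete harmonic immersion has finite total curvature if and only if it is admissible. In that case $N\colon\Mb\to\Si^2$ is a branched covering. Its number of sheets $d$ satisfies $\int_MK\,dA=-4\pi d$ and
\begin{equation}\label{degree}
2d=2\gamma-2+\sum_{j=1}^k(n_j+1)\,.
\end{equation}
\end{theorem}

For the rest of this section $X$ is non-flat and admissible. Let $m(p)$ be the multiplicity of $N$ at $p\in\Mb$, and put $m_j=m(p_j)$. The next lemma is contained in \cite[Section 2]{AL} for points of $M$. We also need it at the ends.

\begin{lemma}\label{mult}
Let $\varphi$ be a nowhere vanishing holomorphic lift of $[\Phi]$ near $p\in\Mb$, and let $a\in\Si^2$. Then $\langle a,\varphi\rangle$ vanishes at $p$ if and only if $N(p)=\pm a$, and in that case it vanishes to order $m(p)$. If $m(p)=1$, then $dN$ is invertible at $p$.
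\end{lemma}

\begin{proof}
The equivalence follows from \eqref{gauss}. Rotate so that $N(p)=(0,0,1)$, and write $N$ near $p$ as a positive multiple of $(\xi_1,\xi_2,1)$. Then $\xi_1\varphi_1+\xi_2\varphi_2=-\varphi_3$. Since $\varphi_1(p)$ and $\varphi_2(p)$ are linearly independent over $\R$, the map $(\xi_1,\xi_2)$ is obtained from $\varphi_3$ by a smooth family of real linear isomorphisms $\C\to\R^2$. Its winding number around $p$ is therefore, up to sign, the order of $\varphi_3$. It is a local diffeomorphism if this order is one.
\end{proof}

The following is the estimate of \cite{KKM} and \cite{Ka} in the present setting. The bound $D_N\leq3$ is the one in \cite[Corollary 4.7]{AL}.

\begin{proposition}\label{estimate}
We have
\begin{equation}\label{ram}
D_N\leq2+\frac{2\gamma-2+k}{d}<4\,.
\end{equation}
Equality holds in the first inequality if and only if every $N(p_j)$ is an exceptional value and $N$ has no branch points on $M$. If $D_N=3$, then $\gamma\geq1$, $k\geq3$ and
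\begin{equation}\label{range}
\gamma-1+k\leq d\leq2\gamma-2+k\,.
\end{equation}
\end{proposition}

\begin{proof}
The fibre over an exceptional value consists of ends. Hence, by the Riemann--Hurwitz formula,
\[
dD_N\leq\sum_{j=1}^km_j\leq k+\sum_{p\in\Mb}(m(p)-1)=k+2d+2\gamma-2\,.
\]
This gives the first inequality and its equality case. From \eqref{degree} and $n_j\geq1$ we get $d\geq\gamma-1+k$, which gives the second. If $D_N=3$, we obtain \eqref{range} and hence $\gamma\geq1$. Finally $k\geq3$, because each exceptional value is taken at an end.
\end{proof}

\section{Complete harmonic immersions whose Gauss map omits three values}

Our main result is as follows.

\begin{theorem}\label{main}
For every $\gamma\geq1$ there is a complete harmonic immersion in $\R^3$ of finite total curvature, of genus $\gamma$ and with three ends, whose Gauss map omits exactly three values. It has $K<0$ everywhere and total curvature $-4\pi(2\gamma+1)$. In particular, the best possible upper bound on $D_N$ for non-flat complete harmonic immersions of finite total curvature is three.
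\end{theorem}

\begin{remark}
If $D_N=k=3$ and equality holds in \eqref{ram}, then $d=2\gamma+1$, and $N$ is totally ramified over three points and unramified elsewhere. We therefore work on a cyclic covering of the sphere with three branch points. These curves and the holomorphic form $\eta$ below are classical: they are the unfoldings of rational triangles \cite{ZK}, and the periods are Euler beta integrals. Closing the periods of a harmonic map by adding holomorphic forms is also a standard device (see, e.g., \cite{CLW}). What has to be proved is that here the correction preserves both the regularity of the surface and the exceptional values.
\end{remark}

We first choose the exponents of the covering.

\begin{lemma}\label{exponents}
Let $d\geq3$ be odd. There are positive integers $n_1,n_2,n_3$, each prime to $d$ and with sum $d$, such that the numbers $\alpha_j=n_j/d$ and
\begin{equation}\label{kappa}
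\kappa=2\prod_{j=1}^3\frac{\Gamma(1-\alpha_j)}{\Gamma(1+\alpha_j)}
\end{equation}
satisfy
\begin{equation}\label{key}
\prod_{j=1}^3\alpha_j^{-2\alpha_j}>\kappa\cos\frac{\pi}{d}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $C=0.57721\ldots$ be Euler's constant. The Taylor series of $\log\Gamma$ at $2$ gives
\[
\log\frac{\Gamma(2-\alpha)}{\Gamma(2+\alpha)}=-2(1-C)\alpha+2\sum_{l\geq1}\frac{\zeta(2l+1)-1}{2l+1}\,\alpha^{2l+1}.
\]
The coefficients of $\alpha^3,\alpha^5,\dots$ are positive. Setting $\alpha=1$ shows that their sum is $2(1-C)-\log2<0.153$. So the left-hand side is at most $-0.845\alpha+0.153\alpha^3$ for $0<\alpha<1$. Put
\[
\lambda(\alpha)=-2\alpha\log\alpha-\log\frac{1+\alpha}{1-\alpha}+0.845\alpha-0.153\alpha^3 .
\]
Since $\Gamma(2\pm\alpha)=(1\pm\alpha)\Gamma(1\pm\alpha)$, inequality \eqref{key} follows from
\begin{equation}\label{key2}
\lambda(\alpha_1)+\lambda(\alpha_2)+\lambda(\alpha_3)>\log\Bigl(2\cos\frac\pi d\Bigr).
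\end{equation}
Each term of $\lambda$ is concave on $(0,1)$, and direct evaluation gives the lower bounds
\[
\begin{array}{c|cccccc}
\alpha&1/5&2/9&1/4&2/5&1/2&5/9\\ \hline
\lambda(\alpha)>&0.406&0.402&0.391&0.213&-0.003&-0.157
\end{array}
\]
The concave function $2\lambda(\alpha)+\lambda(1-2\alpha)$ exceeds $0.77>\log2$ at $\alpha=1/4$ and at $\alpha=2/5$, and hence on $[1/4,2/5]$.

We take $n_1=n_2=n$ and $n_3=d-2n$, with $n$ prime to $d$. As $d$ is odd, $n_3$ is then prime to $d$ too. For $d=3$ let $n=1$. If $3\nmid d$, let $n$ be whichever of $(d\pm1)/3$ is an integer. If $d=3e$ with $e\geq5$, let $n$ be one of $e\pm1$ that is not divisible by $3$. In all these cases $|n/d-1/3|\leq1/15$, so $n/d\in[1/4,2/5]$ and \eqref{key2} holds. There remains $d=9$, where we take $n=2$. The left-hand side of \eqref{key2} then exceeds $0.647$, while $\log(2\cos(\pi/9))<0.632$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
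Put $d=2\gamma+1$ and take $n_j$, $\alpha_j$ and $\kappa$ from Lemma \ref{exponents}. Let $\Mb$ be the compact Riemann surface of the curve
\[
w^d=x^{n_1}(1-x)^{n_2}.
\]
The function $x$ has degree $d$. It is totally ramified at the points $p_1,p_2,p_3$ over $x=0,1,\infty$ and unramified elsewhere, so $\Mb$ has genus $\gamma$. The function $w$ has zeros of orders $n_1,n_2$ at $p_1,p_2$, and a pole of order $d-n_3$ at $p_3$. On $M=\Mb\setminus\{p_1,p_2,p_3\}$ we define
\begin{equation}\label{data}
\Phi=\bigl(-iP_1,\,-iP_2,\,P_3+\kappa w^2\bigr)\,\omega,\qquad\omega=\frac{dx}{w\,x(1-x)}\,,
\end{equation}
where
\begin{gather*}
P_1=x(1-\alpha_1-\alpha_3x),\qquad P_2=-(1-x)(\alpha_1+\alpha_3x),\\
P_3=\frac{x^2}{\alpha_1}+\frac{(1-x)^2}{\alpha_2}+\frac1{\alpha_3}\,.
\end{gather*}
The form $\omega$ has neither zeros nor poles on $M$. It has poles of orders $n_1+1$ and $n_2+1$ at $p_1$ and $p_2$, and $x^2\omega$ has a pole of order $n_3+1$ at $p_3$. The form $\eta=w^2\omega$ is holomorphic on $\Mb$.

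The zeros of $P_2$ and $P_1$ interlace:
\begin{equation}\label{interlace}
-\frac{\alpha_1}{\alpha_3}<0<1<\frac{1-\alpha_1}{\alpha_3}\,.
\end{equation}
In particular these quadratic polynomials have no common zero. Since $w/x$ vanishes at $p_3$, it follows that $\Phi$ has no zeros on $M$ and has a pole of order exactly $n_j+1$ at $p_j$.

\smallskip
\emph{Step 1: the periods.} Put $f_1=x/w$ and $f_2=(1-x)/w$. From $dw/w=(\alpha_1/x-\alpha_2/(1-x))\,dx$ we get
\[
df_1=P_1\omega,\qquad df_2=P_2\omega .
\]
So $\Phi_1$ and $\Phi_2$ are exact. Comparing the values at $0$ and $1$ and the leading coefficients, we find
\[
\alpha_1\alpha_2\alpha_3P_3=(1-\alpha_2)P_1-(1-\alpha_1)P_2-2\alpha_3\,x(1-x).
\]
Hence $\Phi_3$ differs by an exact form from
\begin{equation}\label{theta}
\theta=\kappa\eta-\frac2{\alpha_1\alpha_2}\,\frac{dx}{w}\,.
\end{equation}
This form is holomorphic on $\Mb\setminus\{p_3\}$. That surface deformation retracts onto the graph $x^{-1}([0,1])$, which consists of $d$ arcs from $p_1$ to $p_2$. On each arc $w=\rho\,x^{\alpha_1}(1-x)^{\alpha_2}$ with $\rho^d=1$, and the integral of $\theta$ along it is
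\[
\rho\,\kappa B(\alpha_1,\alpha_2)-\bar\rho\,\frac{2}{\alpha_1\alpha_2}B(1-\alpha_1,1-\alpha_2),
\]
where
\[
B(\alpha_1,\alpha_2)=\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)}{\Gamma(1-\alpha_3)},\qquad
B(1-\alpha_1,1-\alpha_2)=\frac{\Gamma(1-\alpha_1)\Gamma(1-\alpha_2)}{\Gamma(1+\alpha_3)}.
\]
By \eqref{kappa} the integral equals $(\rho-\bar\rho)\kappa B(\alpha_1,\alpha_2)$, which is purely imaginary. Thus
\[
X=\Re\int\Phi=\Bigl(\Im f_1,\ \Im f_2,\ \Re\int(P_3+\kappa w^2)\,\omega\Bigr)
\]
is a well-defined harmonic map on $M$.

\smallskip
\emph{Step 2: regularity.} By \eqref{interlace}, every non-trivial real linear combination of $P_1$ and $P_2$ has only real zeros. So
\begin{equation}\label{real}
[P_1:P_2]\in\PP^1(\R)\quad\text{if and only if}\quad x\in\R\cup\{\infty\}.
\end{equation}
Thus $[\Phi]\notin\PP^2(\R)$ wherever $x$ is finite and not real. Where $x$ is real, $[\Phi]\in\PP^2(\R)$ if and only if $\Re(P_3+\kappa w^2)=0$.

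Let $x\in\R\setminus\{0,1\}$. Then $(w^2)^d>0$, so $w^2/|w|^2$ is a $d$-th root of unity. As $d$ is odd, $\Re w^2\geq-|w|^2\cos(\pi/d)$. The weighted inequality of arithmetic and geometric means gives
\[
P_3=\alpha_1\Bigl(\frac x{\alpha_1}\Bigr)^2+\alpha_2\Bigl(\frac{1-x}{\alpha_2}\Bigr)^2+\alpha_3\Bigl(\frac1{\alpha_3}\Bigr)^2\geq|w|^2\prod_{j=1}^3\alpha_j^{-2\alpha_j}.
\]
Together with \eqref{key}, this yields
\begin{equation}\label{positive}
\Re(P_3+\kappa w^2)>0 .
\end{equation}
At $p_1$ and $p_2$ we have $w=0$, so \eqref{positive} holds there too. At $p_3$ we divide by $x^2$ and obtain the non-real point $[i\alpha_3:-i\alpha_3:1/\alpha_1+1/\alpha_2]$. Hence $X$ is admissible.

\smallskip
\emph{Step 3: the exceptional values.} If $N$ is horizontal at a point of $M$, then $N_1P_1+N_2P_2=0$ there, and $x$ is real by \eqref{real}. At such a point, \eqref{gauss} and \eqref{positive} show that $N$ is a positive multiple of
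\begin{equation}\label{horizontal}
(-P_2,P_1,0)=\bigl((1-x)(\alpha_1+\alpha_3x),\ x(1-\alpha_1-\alpha_3x),\ 0\bigr).
\end{equation}
Consider the three unit vectors
\begin{equation}\label{three}
a_1=(1,0,0),\qquad a_2=(0,1,0),\qquad a_3=-(1,1,0)/\sqrt2 ,
\end{equation}
and recall that $x\neq0,1,\infty$ on $M$.
\begin{itemize}
\item The vector \eqref{horizontal} is parallel to $a_1$ only for $x=(1-\alpha_1)/\alpha_3>1$. Its first component is then negative.
\item It is parallel to $a_2$ only for $x=-\alpha_1/\alpha_3$. Its second component is then negative.
\item Since $P_1+P_2=(\alpha_1+\alpha_2)x-\alpha_1$, it is parallel to $a_3$ only for $x=\alpha_1/(\alpha_1+\alpha_2)\in(0,1)$. Its first two components are then positive.
\end{itemize}
Thus $N$ takes the values $-a_j$ on $M$ and omits $a_1,a_2,a_3$.

In particular $X$ is non-flat. By Theorem \ref{AL} it has finite total curvature, and by Proposition \ref{estimate} there is no fourth exceptional value. Since $\sum n_j=d=2\gamma+1$, formula \eqref{degree} shows that $N$ has $d$ sheets. Hence equality holds in \eqref{ram}, and $N$ has no branch points on $M$. By Lemma \ref{mult}, $K<0$.
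\end{proof}

\begin{remark}
These surfaces are complete and negatively curved, their second fundamental form is square integrable, and their Gauss map extends to a real analytic branched covering $\Mb\to\Si^2$. So these properties do not imply $D_N\leq2$. In particular, the bound two cannot hold for all surfaces of finite geometric type (compare \cite{JM} and \cite{AJ}).
\end{remark}

Next we prescribe the exceptional values. The points \eqref{three} lie on a great circle, and a further deformation is needed to reach triples in general position.

\begin{theorem}\label{triples}
Let $S\subset\Si^2$ consist of three points. Suppose that $S$ lies on no great circle, or that it lies on a great circle but in no closed semicircle. Then $S$ is the set of exceptional values of the Gauss map of a complete harmonic immersion of finite total curvature, with genus one, three ends and $\int K\,dA=-12\pi$.
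\end{theorem}

\begin{proof}
If $X$ is admissible and $A\in GL(3,\R)$ has positive determinant, then $AX$ is admissible and its Gauss map is a positive multiple of ${}^t\!A^{-1}N$. These maps act transitively on each of the two classes of unordered triples in the statement. The second class contains \eqref{three}. So it suffices to find one example with three linearly independent exceptional values.

\smallskip
\emph{Step 1: a family of tori.} For $s>0$ put $\Lambda_s=3\Z+(3/2+is)\Z$. Writing $z=u+iv$, let
\[
E(z)=\log\Bigl|\vartheta_1\Bigl(\frac{\pi z}3\Bigm|\frac12+\frac{is}3\Bigr)\Bigr|-\frac{\pi v^2}{3s}
\]
be the Green function of $\C/\Lambda_s$. Its Laplacian is constant away from $0$, the function $E-\log|z|$ is smooth near $0$, and $E(z)=E(-z)=E(\bar z)$. With indices taken modulo $3$, put
\[
p_j=j-1,\qquad E_j(z)=E(z-p_j),\qquad l_j=E_{j+1}-E_{j-1}.
\]
The functions $l_j$ and the first derivatives of the $E_j$ are harmonic away from the three points $p_j$. Define
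\[
Y_s=\bigl(\partial_vl_1,\ \partial_vl_2,\ \partial_u(E_1+E_2+E_3)\bigr).
\]

We claim that for $s_0=\sqrt3/2$ the map $Y_{s_0}$ is an invertible affine image of the surface $X$ constructed above with $d=3$. For that surface, use the coordinate $z=b^{-1}\int_{p_1}\eta$, where $b=B(1/3,1/3)$. The integrals of $dz$ over the three arcs from $p_1$ to $p_2$ are the cube roots of unity. So $\Mb=\C/\Lambda_{s_0}$, $p_1=0$ and $p_2=1$. The divisor of $f_1$ is $2p_1-p_2-p_3$, so $p_3=2$ by Abel's theorem.

The function $f_1$ is real on the segment $0<z<1$, so its residue $r\neq0$ at $p_2$ is real. The function $f_2$ has simple poles at $p_3$ and $p_1$, and $f_1+f_2=1/w$ is regular at $p_3$. Hence, for $j=1,2$, the residue of $f_j$ at $p_{j\pm1}$ is $\pm r$. Thus $\Im f_j+r\,\partial_vl_j$ is bounded and harmonic, and so constant.

By \eqref{theta}, $\Phi_3$ has no residues. Moreover
\[
P_3\,\omega\,\eta=\frac{6(x^2-x+1)}{x^2(1-x)^2}\,dx^2
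\]
has leading term $54\,(z-p_j)^{-2}dz^2$ at each end. So the principal part of $\Phi_3$ at $p_j$ is $(54/b)(z-p_j)^{-2}dz$, and $X_3+(54/b)\,\partial_u(E_1+E_2+E_3)$ is constant. This proves the claim.

Admissibility is an open condition among maps for which $\Phi$ has at most double poles at the $p_j$. Indeed, if all three poles are double, it says that the local lifts $\Phi/dz$ away from the ends, and $(z-p_j)^2\Phi/dz$ near $p_j$, have linearly independent real and imaginary parts on the compact torus. Hence $Y_s$ is admissible for $s$ near $s_0$. The number $E_u(1)$ is a real analytic function of $s$, and it tends to $(\pi/3)\cot(\pi/3)\neq0$ as $s\to\infty$. We may therefore fix $s$ such that $Y_s$ is non-flat and admissible and $E_u(1)\neq0$.

\smallskip
\emph{Step 2: tilting the ends.} Put $\mu=E_{uu}(1)/E_u(1)$ and, for $\varepsilon\in\R$,
\[
h_j=\partial_vl_j+\varepsilon\bigl\{\partial_u(E_{j+1}+E_{j-1})+\mu\,l_j\bigr\}\qquad(j=1,2,3).
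\]
The function $h_j$ is harmonic across $p_j$, and we check that $p_j$ is a critical point. In the coordinate $t=z-p_j$, the function $l_j=E(t-1)-E(t+1)$ is odd, so $\partial_vl_j$ is even and has zero gradient at $t=0$. The expression in braces is even in $v$. Its $u$-derivative at $t=0$ is $2E_{uu}(1)-2\mu E_u(1)=0$.

For small $\varepsilon\neq0$, the map $(h_1,h_2,\partial_u(E_1+E_2+E_3))$ is non-flat and admissible, again by openness. Since
\[
h_1+h_2+h_3=2\varepsilon\,\partial_u(E_1+E_2+E_3),
\]
the same is true of its invertible linear image $H=(h_1,h_2,h_3)$.

The form $2\partial H$ has three double poles, so its Gauss map has three sheets by \eqref{degree}. The $j$-th component of the lift $t^2\,\partial H/\partial t$ vanishes to order at least three at $p_j$. By Lemma \ref{mult}, $N(p_j)$ is the $j$-th coordinate vector up to sign, and $m_j\geq3$. So $p_j$ is the whole fibre over $N(p_j)$. Thus $N$ omits three linearly independent vectors, and by Proposition \ref{estimate} it omits no others.
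\end{proof}

Finite unbranched coverings of $M$ give further examples, such as tori with any positive multiple of three as the number of ends. We do not know whether every pair $(\gamma,k)$ with $\gamma\geq1$ and $k\geq4$ occurs, or whether three points of a closed great semicircle can be omitted.

\section{Algebraic minimal surfaces whose Gauss map omits three values}

In this section $X\colon M\to\R^3$ is a non-flat algebraic minimal surface. It is an admissible harmonic immersion with $\langle\Phi,\Phi\rangle=0$, and we keep the notation of Section 1. The Weierstrass representation reads
\begin{equation}\label{W}
\Phi=\bigl(1-g^2,\ i(1+g^2),\ 2g\bigr)\,\omega ,
\end{equation}
where now $g$ is the stereographic projection of $N$ and $\omega$ is a meromorphic $1$-form on $\Mb$.

We first show that the Gauss map cannot be highly ramified at nearly all the ends when the limit normals lie on a circle. The proof combines the argument behind Riemann's bilinear relations with the known balancing formula for the torque (see \cite{HK}).

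\begin{proposition}\label{circle}
Suppose that $m_j>n_j$ for every $j$, and that all the points $N(p_j)$ lie on one circle of $\Si^2$. Then there are two ends $p_i$ and $p_j$ with $N(p_i)\neq N(p_j)$, $m_i\leq2n_i$ and $m_j\leq2n_j$.
\end{proposition}

\begin{proof}
Fix an end $p_j$ and a local coordinate $t$ centred there. Using \eqref{W} in a rotated frame in which $g(p_j)=0$, we can write
\[
\Phi=(V_j+g\,W_j-g^2\,\overline V_j)\,\omega .
\]
Here $W_j$ is real and parallel to $N(p_j)$, and $V_j\neq0$ is a null vector orthogonal to $W_j$. The line $\C V_j$ depends only on $N(p_j)$, and $V_j\times W_j\in\C V_j$. The orders of $g$ and $\omega$ are $m_j$ and $-n_j-1$, so $g\omega$ and $g^2\omega$ are holomorphic at $p_j$. The residue of $\Phi$ is then a real vector in $\C V_j$, hence zero. Therefore $X=\Re Z$ near $p_j$, where
\[
Z=A\,V_j+B\,W_j-C\,\overline V_j+\text{constant}
\]
and $A,B,C$ are meromorphic functions of orders $-n_j$, $m_j-n_j$, $2m_j-n_j$.

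Put $T_j=\Res_{p_j}(Z\times dZ)$. The forms $A\,dC$ and $B\,dC$ are holomorphic, so
\[
T_j=2\Res_{p_j}(A\,dB)\;V_j\times W_j\in\C V_j ,
\]
and $T_j=0$ if $m_j>2n_j$.

The torque form $X\times\Im\Phi$ is closed on $M$. Near $p_j$ it equals
\[
\frac1{4i}\bigl(Z\times dZ-\overline Z\times d\overline Z+d(\overline Z\times Z)\bigr),
\]
so its period around $p_j$ is $\pi\Re T_j$. By Stokes' theorem, $T=\sum_jT_j$ has zero real part. Suppose the conclusion is false. Then $T$ is a multiple of a single null vector. The real and imaginary parts of a null vector have the same length, so $T=0$.

Let the circle be $\{\langle N,e\rangle=c\}$, with $|e|=1$. For a null vector $\varphi\neq0$, with $N$ given by \eqref{gauss}, we have
\[
|\varphi|^2N=-i\,\varphi\times\bar\varphi,\qquad2|\langle e,\varphi\rangle|^2=|\varphi|^2(1-\langle N,e\rangle^2).
\]
Hence the Hermitian form
\[
Q(\varphi)=\sum_{a,b}Q_{ab}\,\varphi_a\bar\varphi_b=(1+c^2)|\varphi|^2-2|\langle e,\varphi\rangle|^2+2ic\,\langle e,\varphi\times\bar\varphi\rangle
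\]
satisfies, on null vectors,
\begin{equation}\label{square}
Q(\varphi)=|\varphi|^2\,(\langle N,e\rangle-c)^2 .
\end{equation}
In particular $Q(V_j)=0$ for every $j$. Since $2\,dX=\Phi+\overline\Phi$, we have
\[
\Omega:=\sum_{a,b}Q_{ab}\,\Phi_a\wedge\overline\Phi_b=d\Bigl(2\sum_{a,b}Q_{ab}\,X_a\overline\Phi_b\Bigr).
\]
Integrate over the complement of the discs $|t|<r$ about the ends. Up to a common sign, the boundary term at $p_j$ is
\[
\oint_{|t|=r}\sum_{a,b}Q_{ab}\,Z_a\,d\overline Z_b+\oint_{|t|=r}\sum_{a,b}Q_{ab}\,\overline Z_a\,d\overline Z_b .
\]
If $Z=\sum_lZ^{(l)}t^l$, the first integral is $-2\pi i\sum_ll\,Q(Z^{(l)})\,r^{2l}$. For $l<0$ we have $Z^{(l)}\in\C V_j$, so this integral tends to zero with $r$. The matrix $\Res_{p_j}(Z_a\,dZ_b)$ is antisymmetric, and its entries are, up to sign, half the components of $T_j$. Since $T=0$, the second integrals add up to zero.

Thus $\int_M\Omega=0$. By \eqref{square}, the form $i\Omega$ is non-negative, so $N(M)$ lies in the circle. This is impossible, because $g$ is not constant.
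\end{proof}

Together with the ramification estimate, this gives the following restriction.

\begin{theorem}\label{minimal}
If the Gauss map of a non-flat algebraic minimal surface in $\R^3$ omits three values, then the surface has at least four ends and its total curvature is at most $-24\pi$.
\end{theorem}

\begin{proof}
Suppose first that $k=3$. Each exceptional value has a single end over it, so $m_j=d$ for all $j$. By \eqref{degree} and \eqref{range},
\[
n_1+n_2+n_3=2d-(2\gamma+1)\leq d .
\]
Hence $n_j<m_j$ for all $j$, and $m_j\leq2n_j$ for at most one $j$. Any three points of $\Si^2$ lie on a circle, so this contradicts Proposition \ref{circle}. Thus $k\geq4$.

Now suppose that $d\leq5$. By \eqref{range}, $(\gamma,k,d)$ is $(1,4,4)$, $(2,4,5)$ or $(1,5,5)$. In each case $n_j=1$ for all $j$ by \eqref{degree}. The local form of $\Phi$ in the preceding proof shows that its residue at $p_j$ is non-zero if $m_j=1$, and zero if $m_j\geq2$. By the residue theorem,
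\begin{equation}\label{flux}
\text{the number of ends with }m_j=1\text{ is not one.}
\end{equation}

Let $k=4$. If one end does not lie over an exceptional value, the other three have $m_j=d$. The Riemann--Hurwitz formula then forces $(\gamma,d)=(2,5)$ and multiplicity one at the first end, contrary to \eqref{flux}. Otherwise two ends have $m_j=d\geq4$, and the other two have the same limit normal and multiplicities with sum $d$. By \eqref{flux} all $m_j\geq2$, and we again contradict Proposition \ref{circle}.

It remains to treat $(\gamma,k,d)=(1,5,5)$. Here equality holds in \eqref{ram}. So all ends lie over the exceptional values $b_1,b_2,b_3$ of $g$, which we may assume finite, and $g$ is unbranched on $M$. Let $z$ be a flat coordinate on the torus. Comparing divisors gives
\[
\omega=\text{constant}\cdot\frac{(g')^2\,dz}{\prod_{i}(g-b_i)^2}\,.
\]
At an end $p$ of multiplicity $m\geq2$, the form $\omega$ has no residue. With $t=z-p$, this means that
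\begin{equation}\label{local}
g-g(p)=ct^m\bigl(1+O(t^2)\bigr).
\end{equation}
Here and below $c$ denotes various non-zero constants. Let $G$ be a M\"obius transform of $g$ with exceptional values $\infty,0,1$. Since $m\geq2$, the expansion \eqref{local} also holds for $G$, or for $1/G$ at a pole. By \eqref{flux}, we can arrange that the multiplicities over $\infty,0,1$ are as in one of the following three cases. We write $\wp$ and $\zeta$ for the Weierstrass functions of the torus.

\smallskip
\emph{Case $(5),(3,2),(3,2)$.} Put the origin at the pole of $G$. The function $f=(G')^3/(G^2(G-1)^2)$ has no zeros or poles on $M$, and equals $ct^{m-3}(1+O(t^2))$ at each end. So the ends of multiplicity two are $\pm q$ for some $q$, and $f=c/(\wp-\wp(q))$. The ends $r_1,r_2$ of multiplicity three are critical points of $f$, and hence half-periods. Abel's theorem for the two fibres gives $3r_1+2q=0=3r_2-2q$. Therefore $r_1=r_2$, a contradiction.

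\smallskip
\emph{Case $(5),(5),(3,1,1)$.} Put the origin at the end of multiplicity three. The function $L=G'/G$ has two simple poles and a double zero at the origin, so it is even and of degree two. Hence $G(z)G(-z)=1$, and $G+1/G=F(L)$ for a polynomial $F$ of degree five. At the pole of $G$, \eqref{local} gives $L=-5/t+O(t)$ and $G+1/G=ct^{-5}(1+O(t^2))$. So $F$ has no term of degree four. Since $F(L)-2=(G-1)^2/G$ vanishes to order six at the origin,
\[
F(L)=2+c_3L^3+c_5L^5,\qquad c_3c_5\neq0 .
\]
This polynomial has two non-zero critical points, with values $2\pm b$ for some $b\neq0$. But $F'(L)L'=L(G-1/G)$ shows that both values belong to $\{2,-2\}$, which is impossible.

\smallskip
\emph{Case $(5),(4,1),(4,1)$.} Put the origin at the pole of $G$, and let $r_1,r_2$ be the ends of multiplicity four. For $\{i,j\}=\{1,2\}$, the elliptic function $R=(G-G(r_j))/G'$ has its only pole at $r_i$. By \eqref{local},
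\[
R=ct^{-3}(1+O(t^2))\ \text{ at }r_i,\qquad R=-\frac z5(1+O(z^2))\ \text{ at }0 .
\]
The residue theorem for $R$ improves the first expansion to $ct^{-3}(1+O(t^3))$. The residue theorem for $\wp R$ and for $\wp'R$ then gives
\begin{equation}\label{wp}
\wp''(r_i)\neq0,\qquad12\,\wp(r_i)\wp'(r_i)=\wp'''(r_i)=0\qquad(i=1,2).
\end{equation}
The function $G'$ has triple zeros at $r_1,r_2$ and its only pole at $0$, so $3(r_1+r_2)=0$. If $r_2=-r_1$, then $G'=c(\wp-\wp(r_1))^3$, and \eqref{local} gives $\wp''(r_1)=0$, contrary to \eqref{wp}. So $r_1\neq\pm r_2$.

By \eqref{local}, the Laurent expansions of
\[
G''/G'=3\zeta(z-r_1)+3\zeta(z-r_2)-6\zeta(z)+\text{constant}
\]
at $0$ and at $r_1$ have no constant term. Subtracting these two conditions and using the addition formula, we get
\[
0=\zeta(r_1-r_2)-\zeta(r_1)+\zeta(r_2)=\frac12\,\frac{\wp'(r_1)+\wp'(r_2)}{\wp(r_1)-\wp(r_2)}\,.
\]
By \eqref{wp}, either $r_1$ and $r_2$ are both zeros of $\wp$, or they are both half-periods. In the first case $r_1=\pm r_2$. In the second, $3(r_1+r_2)=0$ gives $r_1=r_2$. Both are contradictions.

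Hence $d\geq6$, and the total curvature $-4\pi d$ is at most $-24\pi$.
\end{proof}

Theorem \ref{minimal} leaves Osserman's problem open for minimal surfaces with at least four ends and $d\geq6$. By Theorem \ref{main}, any proof that the answer is two must use the conformality of the immersion.

\end{document}
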